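# Every Markov process with an invariant law is pre-GENERIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong and Ottobre showed that the Fokker–Planck equation of a Markov process has a pre-GENERIC structure, provided that the antisymmetric part of the generator conserves relative entropy. We remove this hypothesis, for every strongly continuous Markov semigroup with an invariant probability measure. Our structure is explicit and equals theirs whenever their hypothesis holds, which we show happens exactly when the stationary jump measure is symmetric. Its energy–dissipation functional is at most twice the large-deviation rate, and the constant 2 is sharp. The same functional controls the total variation distance to the true solution, with a constant independent of the process and of time. We also characterise the drift axiomatically.

## 1. Previous results

Let $L$ be a Markov generator with invariant probability $\mu$. Let $L_s$ and $L_a$ be its symmetric and antisymmetric parts for the scalar product $\langle\cdot,\cdot\rangle$ of $L^2(\mu)$. If the law of the process is $h\mu$, the Fokker–Planck equation is $\dot h=L^*h$ and the relative entropy is $S(h)=\int h\log h\,d\mu$. The equation is *pre-GENERIC* [KLMP] if it can be written as
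$$\dot h=w(h)+D\psi^*(h,-\tfrac12\log h),\qquad w(h)[\log h]=0,$$
where the dissipation potential $\psi^*(h,\cdot)$ is convex, even and zero at zero.

The main theorem of Duong and Ottobre [DO, Theorem 4.1] gives such a structure, with $w=L_a^*$ and a potential $\Psi_0^*$ built from $L_s$. Besides convexity and domain assumptions, it requires
$$\langle L_a^*h,\log h\rangle=0\quad\text{for all }h. \tag{O}$$
They found that (O) fails for their Hamiltonian piecewise deterministic sampler [DO, §6.2]. The best related results known to me are the following.

* Reversible processes give gradient flows whose energy–dissipation functional equals the large-deviation rate [MPR]. This extends to reversible dynamics combined with an entropy-conserving deterministic drift [DPZ, KLMP]. Condition (O) holds for diffusions [DO, DP], and whenever $L_a$ obeys the chain rule [DZ].
* For non-reversible jumps, the exact link between GENERIC and large deviations breaks down [KLMP, PRS]. Patterson, Renger and Sharma [PRS] therefore decompose forces instead, and obtain structures that are not of GENERIC form.
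* For finite-dimensional reaction rate equations, which include finite Markov chains, Gao and Liu [GL] obtain a conservative–dissipative splitting with a *quadratic* potential. It does not reduce to the structure of [MPR, DO] for reversible chains. Its functional grows quadratically in the velocity, so no multiple of the large-deviation rate bounds it.

On a finite state space our drift is that of [GL]. It involves the logarithmic mean, familiar from [Ma]. The new contributions are the potential, the construction for arbitrary Markov processes (Theorem A), the two-sided estimate (Theorem B), the exact range of validity of (O) (Theorem C), and the uniqueness of the drift (Theorem D).

## 2. Results

### Setting

Let $(X_t)_{t\in\mathbb R}$ be a stationary Markov process with marginal $\mu$ on a measurable space $E$. **The only assumption is that its semigroup $P_t=e^{tL}$ is strongly continuous on $L^2(\mu)$.**

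Let $\mathcal D=D(L^*)\cap L^\infty$, with norm $\|f\|_\infty+\|L^*f\|_2$, and put
$$\mathcal A=\{F(f):\ k\ge1,\ f\in\mathcal D^k,\ F\in C^\infty(\mathbb R^k)\}.$$
A *test algebra* is a nonempty set $\mathcal C\subset\mathcal A$ closed under smooth functions of finitely many elements. The set $\mathcal A$ is itself one. We write $\mathcal C_+$ for the probability densities in $\mathcal C$ that are bounded away from zero. A *smooth family* in $\mathcal C$ is a map $\epsilon\mapsto F(\epsilon,f)$, with $F$ smooth, $f\in\mathcal C^k$ and a finite-dimensional parameter $\epsilon$. Functions such as $\log$ are extended smoothly outside the range on which they are used.

A *two-point function* is a function $G(x,y)=\Gamma(f(x),f(y))$, where $f\in\mathcal A^k$ and $\Gamma$ is smooth and vanishes on the diagonal. We write $\delta f=f(y)-f(x)$.

**Lemma 1.** *For every two-point function the limit*
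$$\mathbb B[G]=\lim_{t\downarrow0}\mathbb B_t[G],\qquad \mathbb B_t[G]=t^{-1}\,\mathbb E\,G(X_0,X_t),$$
*exists, and $\sup_t|\mathbb B_t[G]|<\infty$. The functional $\mathbb B$ is linear and positive. For fixed $f$ it is continuous in $\Gamma\in C^2_{\rm loc}$, so it commutes with derivatives in smooth parameters. Moreover $\mathbb B[\delta\xi]=0$ for all $\xi\in\mathcal A$.*

For a finite chain with rates $q$, one has $\mathbb B[G]=\sum_{x\ne y}\mu(x)q(x,y)G(x,y)$.

Throughout, for $h,\xi\in\mathcal A$ we abbreviate
$$a=h(x),\qquad b=h(y),\qquad z=\delta\xi,\qquad \phi(z)=e^z-1-z .$$
Put $\mathsf L(h,\xi)=\mathbb B[az]$. Since $\mathbb B_t[az]=t^{-1}\langle h,P_t\xi-\xi\rangle$, this form equals $\langle L^*h,\xi\rangle$ if $h\in\mathcal D$, and $\langle h,L\xi\rangle$ if $\xi\in D(L)$. From $\mathbb B[\delta(h\xi)]=0$ we get $\mathsf L(\xi,h)=-\mathbb B[bz]$. So its symmetric and antisymmetric parts are
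$$\mathsf L_s(h,\xi)=\tfrac12\mathbb B[(a-b)z],\qquad \mathsf L_a(h,\xi)=\tfrac12\mathbb B[(a+b)z].$$
In this notation, the Hamiltonians and the potential of [DO] are
$$\begin{aligned}
H(h,\xi)&=\mathsf L(he^{-\xi},e^\xi)=\mathbb B[a(e^z-1)],\\
H_s(h,\xi)&=\mathsf L_s(he^{-\xi},e^\xi)=\tfrac12\mathbb B[a(e^z-1)+b(e^{-z}-1)],\\
\Psi_0^*(h,\xi)&=H_s(h,\xi+\tfrac12\log h)-H_s(h,\tfrac12\log h)=\mathbb B[\sqrt{ab}\,(\cosh z-1)].
\end{aligned}$$

**Definition.** A *pre-GENERIC structure* on $\mathcal C$ assigns to each $h\in\mathcal C_+$ a linear functional $w(h)$ on $\mathcal C$ and a convex even function $\psi^*(h,\cdot)$ on $\mathcal C$ with $\psi^*(h,0)=0$. We require that $\psi^*$ be $C^2$ along smooth families, and that
$$\mathsf L(h,\xi)=w(h)[\xi]+D\psi^*(h,-\tfrac12\log h)[\xi],\qquad w(h)[1]=w(h)[\log h]=0. \tag{1}$$
Here $D$ is the directional derivative in the second argument. The *Hamiltonian of the structure* is
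$$(h,\xi)\mapsto w(h)[\xi]+\psi^*(h,\xi-\tfrac12\log h)-\psi^*(h,-\tfrac12\log h).$$

### The structure

Define the logarithmic mean $\Lambda$ and a weight $p$ by
$$\Lambda=\frac{b-a}{\log b-\log a},\qquad p=\frac{\Lambda-a}{b-a}=\mathsf p\Big(\log\frac ba\Big),\qquad \mathsf p(s)=\frac1s-\frac1{e^s-1}.$$
Both extend smoothly to $a=b$. We have $0<\mathsf p<1$ and $\mathsf p(s)+\mathsf p(-s)=1$. The function $\mathsf p$ is decreasing, because $\mathsf p'(s)=(2\sinh\frac s2)^{-2}-s^{-2}$.

**Theorem A.** *For every process as above,*
$$W(h)[\xi]=\mathbb B[\Lambda z],\qquad \Psi^*(h,\xi)=\mathbb B\big[2p\sqrt{ab}\,(\cosh z-1)\big]$$
*is a pre-GENERIC structure on $\mathcal A$, and hence on every test algebra. For each $h$ there is $c_h>0$ such that $c_h\Psi_0^*(h,\cdot)\le\Psi^*(h,\cdot)\le2\Psi_0^*(h,\cdot)$.*

Thus $\Psi^*$ degenerates in exactly the same directions as $\Psi^*_0$, for instance along constants. The paper [DO] formally allows a nonlinear antisymmetric term as well. Any such term that conserves mass and entropy can simply be added to $W$.

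### The variational principle

Let $\Psi(h,\cdot)$ and $\mathscr L(h,\cdot)$ be the Legendre transforms of $\Psi^*(h,\cdot)$ and $H(h,\cdot)$, with suprema taken over $\mathcal A$. So $\mathscr L$ is the large-deviation Lagrangian of [MPR, DO]. Put
$$\mathcal J(h,v)=\Psi(h,v-W(h))+\Psi^*(h,-\tfrac12\log h)+\tfrac12\langle v,\log h\rangle .$$
Call a curve of probability densities *regular* if it belongs to $C^1([0,T];L^2)\cap C([0,T];\mathcal D)$ and is bounded away from zero. For such a curve let
$$J_T(h)=\int_0^T\mathcal J(h_t,\dot h_t)\,dt,\qquad I_T(h)=\int_0^T\mathscr L(h_t,\dot h_t)\,dt,\qquad \mathcal R_T(h)=\inf_{\mathbb Q}\mathrm{Ent}(\mathbb Q\,|\,\mathbb P_{h_0}).$$
Here $\mathbb P_{h_0}$ is the law on $E^{[0,T]}$ of the process started from $h_0\mu$, and $\mathbb Q$ ranges over path laws with marginals $h_t\mu$. Thus $\mathcal R_T$ is the cost given by Sanov's theorem and the contraction principle.

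**Theorem B.** *For every process, every $T$ and every regular curve,*
$$\frac{\sup_{t\le T}\|h_t-P_t^*h_0\|_{L^1(\mu)}^2}{64\,(1+S(h_0))}\ \le\ J_T(h)\ \le\ 2I_T(h)\ \le\ 2\mathcal R_T(h). \tag{2}$$
*The constant $2$ in $J_T\le2I_T$ is optimal, already among finite chains.*

*Moreover, let $(h_t)_{t\le T}$ be any curve of probability densities with $S(h_0)<\infty$. Then $h_t=P_t^*h_0$ for all $t$ if and only if there are regular curves $h^n$ such that $h^n_t\to h_t$ in $L^1$ for each $t$, $\sup_nS(h_0^n)<\infty$, and $J_T(h^n)\to0$.*

The first inequality in (2) is in the spirit of [HPST], where the error is bounded by the large-deviation functional itself.

### The exact scope of (O)

For $f\in\mathcal A^k$, consider the positive functional $\Gamma\mapsto\mathbb B[\Gamma(f(x),f(y))]$ on $C_c^\infty(\{(u,v):u\ne v\})$. It is a Radon measure $N_f$, the *stationary jump measure* of $f$.

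**Theorem C.** *Let $\mathcal C$ be a test algebra. Every pre-GENERIC structure on $\mathcal C$ satisfies*
$$w(1+\epsilon f)[\xi]=\epsilon\,\mathsf L_a(f,\xi)+o(\epsilon)\qquad(f,\xi\in\mathcal C,\ \langle f,1\rangle=0). \tag{3}$$
*Moreover, the following are equivalent.*

* **(a)** *Condition (O) holds: $\mathsf L_a(h,\log h)=0$ on $\mathcal C_+$.*
* **(b)** *$\mathsf L_a(h,\log h)\le0$ on $\mathcal C_+$.*
* **(c)** *$L_a$ obeys the Leibniz rule: $\mathsf L_a(k,fg)=\mathsf L_a(kf,g)+\mathsf L_a(kg,f)$ on $\mathcal C$.*
* **(d)** *$N_f$ is invariant under $(u,v)\mapsto(v,u)$, for every finite tuple $f$ from $\mathcal C$.*
* **(e)** *On $\mathcal C$ we have $W=\mathsf L_a$ and $\Psi^*=\Psi_0^*$, and the Hamiltonian of $(W,\Psi^*)$ is $H$.*
* **(f)** *Some pre-GENERIC structure on $\mathcal C$ has a drift that is affine in $h$.*
* **(g)** *Some pre-GENERIC structure on $\mathcal C$ has a Hamiltonian that is everywhere at least $H$.*

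By (e), Theorem A recovers the structure of [DO] whenever (O) holds. In all other cases a nonlinear drift is unavoidable, by (f). Condition (g) is the dual form of $\mathcal J\le\mathscr L$, so in those cases no structure achieves this pointwise bound with constant 1.

Formula (3) extends the converse half of [DO, Theorem 4.1], for relative entropy, to nonlinear drifts. Some restriction on the driving functional is necessary, since a non-reversible chain can be a gradient flow of a different functional [Di]. The preprint [FZ] states that the antisymmetric part of a jump diffusion dissipates no free energy. In the sense of (O), this is true exactly under (d).

### Uniqueness

A *circulation* on a finite set is a family of weights $\theta(x,y)\ge0$, $x\neq y$, with equal inflow and outflow at each point. The stationary fluxes $\mu(x)q(x,y)$ of a chain form a circulation. A *drift rule* assigns a linear functional $\xi\mapsto w(\theta;h,\xi)$ to every circulation $\theta$ on a finite set and every positive function $h$ on that set.

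**Theorem D.** *Suppose that a drift rule*

1. *is additive and positively homogeneous in $\theta$;*
2. *respects lumping: $w(\theta;h\circ\pi,\xi\circ\pi)=w(\pi_*\theta;h,\xi)$ for every map $\pi$ of finite sets, loops being discarded;*
3. *is continuous and homogeneous of degree one in $h$;*
4. *conserves mass and entropy: $w(\theta;h,1)=w(\theta;h,\log h)=0$.*

*Then $w=\gamma W$ for a constant $\gamma$, where $W=\sum\theta(x,y)\Lambda z$. If $w$ is the drift of a pre-GENERIC structure for at least one non-reversible chain, then $\gamma=1$.*

The rule $W$ has all four properties. The drift $\mathsf L_a$ of [DO] lacks only conservation of entropy.

## 3. Proofs of Lemma 1 and Theorem A

**Proof of Lemma 1.** After composing smooth functions, we may assume $f\in\mathcal D^k$. Let $K$ be a closed cube containing the range of $f$. The reversed process $Z_t=X_{-t}$ is Markov with semigroup $P_t^*$. With $Y_t=f(Z_t)$, stationarity gives $\mathbb B_t[G]=t^{-1}\mathbb E\,\Gamma(Y_t,Y_0)$. We have
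$$\big\|\mathbb E[Y_t-Y_0\mid Z_0]\big\|_2\le t\|L^*f\|_2,\qquad \mathbb E|Y_t-Y_0|^2=2\langle f,f-P_t^*f\rangle\le2t\|f\|_2\|L^*f\|_2 .$$
Taylor's formula in the first variable therefore gives
$$|\mathbb B_t[G]|\le C_f\|\Gamma\|_{C^2(K\times K)}\qquad(t>0). \tag{4}$$

Approximate $\Gamma$ in $C^2(K\times K)$ by polynomials $\Gamma_n(u,v)$, and subtract $\Gamma_n(v,v)$ from each. By (4) and linearity, it suffices to prove convergence for $\Gamma(u,v)=\alpha(v)(\beta(u)-\beta(v))$, with $\alpha,\beta$ polynomials.

The map $s\mapsto L^*f(Z_s)$ is continuous in $L^2(\mathbb P)$. The process $M_t=Y_t-Y_0-\int_0^tL^*f(Z_s)\,ds$ is an $L^2$-continuous martingale. It is therefore a martingale for the usual augmentation of the filtration, and it has a càdlàg version. So $Y$ has a version that is a càdlàg semimartingale with values in $K$. By Itô's formula,
$$\beta(Y_t)-\beta(Y_0)=\int_0^t\nabla\beta(Y_{s-})\cdot dM_s+A_t .$$
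The stochastic integral is a square-integrable martingale. The variation of $A$ on $[0,2]$ is at most $C\big(\int_0^2|L^*f(Z_s)|\,ds+\operatorname{tr}[M]_2\big)$, which is integrable.

For $t\le1$ let $N=\lceil1/t\rceil$, and let $s_t$ be the largest multiple of $t$ strictly below $s$. By stationarity, the martingale property and dominated convergence,
$$Nt\,\mathbb B_t[G]=\mathbb E\int_{(0,Nt]}\alpha(Y_{s_t})\,dA_s\ \longrightarrow\ \mathbb E\int_{(0,1]}\alpha(Y_{s-})\,dA_s .$$
Since $Nt\to1$, the limit exists. Continuity follows from (4). The remaining properties hold for each $\mathbb B_t$ and pass to the limit. ∎

**Proof of Theorem A.** Convexity, evenness and smoothness of $\Psi^*$ follow from Lemma 1. So does the comparison with $\Psi_0^*$, because $\log(b/a)$ is bounded. Clearly $W(h)[1]=0$, and
$$W(h)[\log h]=\mathbb B[b-a]=0 .$$
Finally, $2\sqrt{ab}\,\sinh(\frac12\log\frac ab)=a-b$ and $p(a-b)=a-\Lambda$. Hence
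$$D\Psi^*(h,-\tfrac12\log h)[\xi]=\mathbb B[p(a-b)z]=\mathsf L(h,\xi)-W(h)[\xi].\qquad∎$$

## 4. Proof of Theorem B

Let $\tilde H$ be the Hamiltonian of $(W,\Psi^*)$. Using $2\sqrt{ab}\cosh(z-\frac12\log\frac ba)=ae^z+be^{-z}$ and $\Lambda+p(a-b)=a$, we find
$$\tilde H(h,\xi)=\mathsf L(h,\xi)+\mathbb B[pa\,\phi(z)+pb\,\phi(-z)],\qquad H(h,\xi)=\mathsf L(h,\xi)+\mathbb B[a\,\phi(z)]. \tag{5}$$
Shifting $\xi$ by $\frac12\log h$ and using $W(h)[\log h]=0$ gives
$$\mathcal J(h,v)=\sup_{\xi\in\mathcal A}\big\{\langle v,\xi\rangle-\tilde H(h,\xi)\big\}. \tag{6}$$
In particular $\mathcal J\ge0$ and $\mathcal J(h,L^*h)=0$. Along a regular curve, both expressions in (5) are continuous in $t$ for fixed $\xi$. So the integrands of $J_T$ and $I_T$ are lower semicontinuous, hence measurable.

### Step 1. The lower bound

Let $g_t=P_t^*h_0$. It is $C^1$ in $L^2$, takes values in $\mathcal D$, and has the same upper and lower bounds as $h_0$. Fix $0<\epsilon\le\frac18$, and define at each time
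$$U=(h-g,\ 5\epsilon g)\in\mathcal D^2,\qquad n=U/|U|\in\mathcal A^2,\qquad \xi=n_1 .$$
Since $h=U_1+U_2/(5\epsilon)$ and $\sqrt{1+25\epsilon^2}\le\frac54$, the Cauchy–Schwarz inequality gives $|U|\ge4\epsilon h$. Also $U(x)\cdot\delta n=-\frac12|U(x)|\,|\delta n|^2$, because $n$ is a unit vector. As $\dot U=L^*U+(\dot h-L^*h,\,0)$, we obtain
$$\frac d{dt}\int|U|\,d\mu=\langle\dot h-L^*h,\xi\rangle+\mathbb B[U(x)\cdot\delta n]\le\langle\dot h-L^*h,\xi\rangle-2\epsilon\,\mathbb B[az^2]. \tag{7}$$

Put $\mathcal F=\Psi^*(h,-\frac12\log h)=\mathbb B[p(\sqrt a-\sqrt b)^2]$. We have $|z|\le2$, so
$$\phi(\pm\epsilon z)\le\tfrac12e^{1/4}\epsilon^2z^2\le\tfrac23\epsilon^2z^2 .$$
From $b\le2a+2(\sqrt a-\sqrt b)^2$ and $p\le1$ we get
$$p(a+b)z^2\le3az^2+8p(\sqrt a-\sqrt b)^2 .$$
Testing (6) with $\epsilon\xi$ and using (5) therefore gives
$$\langle\dot h-L^*h,\xi\rangle\le\epsilon^{-1}\mathcal J(h,\dot h)+2\epsilon\,\mathbb B[az^2]+\tfrac{16}3\epsilon\,\mathcal F. \tag{8}$$

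The terms $\mathbb B[az^2]$ in (7) and (8) cancel. Since $\Psi\ge0$, we have $\mathcal F\le\mathcal J(h,\dot h)-\frac12\frac d{dt}S(h)$. Also $\frac{16}3\epsilon\le\frac1{12\epsilon}$. Hence
$$\frac d{dt}\Big(\int|U|\,d\mu+\tfrac83\epsilon\,S(h)\Big)\le\frac{13}{12\epsilon}\,\mathcal J(h,\dot h).$$
Let $\sigma=1+S(h_0)$. Integrating, with $\int|U_0|\,d\mu=5\epsilon$ and $S\ge0$, gives
$$\|h_t-g_t\|_1\le5\epsilon\sigma+\frac{13}{12\epsilon}J_T .$$

If $0<J_T\le\sigma/16$, the choice $\epsilon=\frac12\sqrt{J_T/\sigma}$ gives the bound $\frac{14}3\sqrt{\sigma J_T}$. If $J_T=0$, let $\epsilon\to0$. If $J_T>\sigma/16$, then $\|h_t-g_t\|_1\le2\le8\sqrt{\sigma J_T}$. This proves the first inequality in (2).

### Step 2. The bound $J_T\le2I_T$

**Lemma 2.** *For all $a,b>0$ and $z\in\mathbb R$,*
$$pa\,\phi(z)+pb\,\phi(-z)\ge2a\,\phi(z/2).$$

*Proof.* By homogeneity take $a=1$. Let $F(z)$ be the left side minus the right side, and let $r=e^{z/2}$. Then $F(0)=0$ and
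$$F'(z)=(r-1)\,m(r),\qquad m(r)=p(1+r)(1+b/r^2)-1 .$$

Suppose $b\ge1$. The inequality $\Lambda\ge\sqrt b$ gives $p\ge1/(1+\sqrt b)$. Also
$$(1+r)(1+b/r^2)\ge1+r+b/r\ge1+2\sqrt b .$$
So $m\ge0$, and hence $F\ge0$.

Suppose $b=e^{-\ell}$ with $\ell>0$. Then $p\ge\frac12$, so $m(r)\ge0$ whenever $r\ge1$ or $r^2\le b$. Thus $F$ is nondecreasing on $[0,\infty)$ and nonincreasing on $(-\infty,-\ell]$. It remains to treat $z=-s$ with $0<s\le\ell$. There
$$1-p=\mathsf p(\ell)\le\mathsf p(s)=\frac{\phi(s)}{s(e^s-1)} .$$
Drop the term $pb\,\phi(s)\geq 0$, and use $\phi(-s)-2\phi(-s/2)=(1-e^{-s/2})^2$. This gives
$$F(-s)\ge(1-e^{-s/2})^2-\frac{\phi(s)\phi(-s)}{s(e^s-1)}=\frac{(2\sinh\frac s2-s)^2}{s(e^s-1)}\ge0 .$$
The equality follows by subtracting the two identities
$$\begin{aligned}s(e^s-1)(1-e^{-s/2})^2&=2s\sinh s-4s\sinh\tfrac s2,\\ \phi(s)\phi(-s)&=2s\sinh s-4\sinh^2\tfrac s2-s^2.\qquad∎\end{aligned}$$

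By (5) and the positivity of $\mathbb B$, Lemma 2 gives $\tilde H(h,\xi)\ge2H(h,\xi/2)$. By (6), $\mathcal J\le2\mathscr L$.

### Step 3. Optimality of the constant

Fix $1\le C<2$. Consider the chain on $\{0,\dots,N\}$ that jumps at rate one along $0\to1\to\dots\to N\to0$. Its invariant law is uniform. For large $\ell$ put
$$s=\ell-\sqrt\ell,\qquad h(j)=\kappa\,e^{\ell(j/N-1)},\qquad \xi(j)=sj/N,$$
where $\kappa$ normalises $h$. On each of the $N$ edges $j\to j+1$ we have $z=s/N$, so the $\phi$-terms in (5) are $O(\kappa N^{-2})$. Only the edge $N\to0$ survives in the limit:
$$\lim_{N\to\infty}\frac{N+1}\kappa\big(\tilde H(h,\xi)-CH(h,\xi/C)\big)=\mathsf p(-\ell)\big(\phi(-s)+e^{-\ell}\phi(s)\big)-C\phi(-s/C).$$
As $\ell\to\infty$, we have $\mathsf p(-\ell)=1-1/\ell+O(e^{-\ell})$. The right side is then $(s-2)-(s-C)+o(1)$, which tends to $C-2<0$. So we can fix $\ell$ and $N$ with $\tilde H(h,\xi)<CH(h,\xi/C)$.

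Solve the linear, mass-preserving equation $\dot h_t=DH(h_t,\xi/C)$ with $h_0=h$. For a short time the curve is regular and the strict inequality persists. By convexity of $H(h_t,\cdot)$,
$$C\mathscr L(h_t,\dot h_t)=\langle\dot h_t,\xi\rangle-CH(h_t,\xi/C)<\langle\dot h_t,\xi\rangle-\tilde H(h_t,\xi)\le\mathcal J(h_t,\dot h_t).$$
Hence $J_T>CI_T$ for small $T$.

### Step 4. The bound $I_T\le\mathcal R_T$

This is the classical exponential-martingale bound (compare [DG]). We prove it because no regularity of the process has been assumed.

For fixed $\xi\in\mathcal A$, the linear functionals
$$f\mapsto H_\tau(f,\xi)=\mathbb B_\tau[f(x)(e^z-1)]=\tau^{-1}\langle P_\tau^*f-f,\xi\rangle+\mathbb B_\tau[f(x)\phi(z)]$$
are bounded on $\mathcal D$, uniformly in $\tau$. So, as $\tau\to0$, they converge to $H(\cdot,\xi)$ uniformly on the compact set $\{h_t:t\le T\}$.

Let $\varphi_\xi(t)=\langle\dot h_t,\xi\rangle-H(h_t,\xi)$. Fix $\xi_1,\dots,\xi_m\in\mathcal A$ and put $\tau=T/N$. For each $k<N$, choose $\zeta_k$ among the $\xi_j$ to maximise $\varphi_{\xi_j}(k\tau)$. By the Markov property, the bounded random variable
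$$V=\sum_{k<N}\Big(\zeta_k(X_{(k+1)\tau})-\log (P_\tau e^{\zeta_k})(X_{k\tau})\Big)$$
satisfies $\mathbb E_{\mathbb P_{h_0}}e^V=1$. Thus $\mathrm{Ent}(\mathbb Q|\mathbb P_{h_0})\ge\mathbb E_{\mathbb Q}V$. Since $\log P_\tau e^\zeta\le\zeta+e^{-\zeta}P_\tau e^\zeta-1$,
$$\mathbb E_{\mathbb Q}V\ge\sum_{k<N}\Big(\langle h_{(k+1)\tau}-h_{k\tau},\zeta_k\rangle-\tau H_\tau(h_{k\tau},\zeta_k)\Big)\ \xrightarrow[N\to\infty]{}\ \int_0^T\max_{j\le m}\varphi_{\xi_j}\,dt .$$
A supremum of continuous functions on $[0,T]$ equals the supremum of a countable subfamily. Monotone convergence now gives $\mathrm{Ent}(\mathbb Q|\mathbb P_{h_0})\ge I_T(h)$.

### Step 5. Finite-entropy data

The operators $P_t^*$ extend to a strongly continuous contraction semigroup on $L^1$. If curves $h^n$ as in the statement exist, Step 1 gives $h_t=P_t^*h_0$ in the limit.

Conversely, let $k_n$ be $(h_0\wedge n)\vee n^{-1}$, normalised to have mass one, and put $h_0^n=n\int_0^{1/n}P_s^*k_n\,ds$. Then $h_0^n\to h_0$ in $L^1$. By Jensen's inequality and dominated convergence, $S(h_0^n)\le S(k_n)\to S(h_0)$. Since $L^*h_0^n=n(P^*_{1/n}k_n-k_n)$ is bounded, the curve $h^n_t=P_t^*h_0^n$ is regular. It has $J_T(h^n)=0$ and converges to $P_t^*h_0$ in $L^1$. ∎

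## 5. Proof of Theorem C

**Proof of (3).** We linearise at equilibrium, as Dietert [Di] does for gradient flows. Let $\mathsf M(\zeta,\eta)=\partial_s\partial_t\psi^*(1,s\zeta+t\eta)|_{s=t=0}$. This is a symmetric bilinear form.

Put $h_\epsilon=1+\epsilon f$ and $f_\epsilon=\epsilon^{-1}\log h_\epsilon$. The latter is a smooth family with $f_0=f$. For any smooth family $\eta_\epsilon$, the function $\Phi(\epsilon,s,t)=\psi^*(h_\epsilon,sf_\epsilon+t\eta_\epsilon)$ is $C^2$, and $\partial_t\Phi(\epsilon,0,0)=0$ by evenness. Hence
$$\partial_t\Phi(\epsilon,-\tfrac\epsilon2,0)=-\tfrac\epsilon2\,\mathsf M(f,\eta_0)+o(\epsilon).$$
Since $\mathsf L(1,\cdot)=0$, equation (1) gives
$$w(h_\epsilon)[\eta_\epsilon]=\epsilon\big(\mathsf L(f,\eta_0)+\tfrac12\mathsf M(f,\eta_0)\big)+o(\epsilon).$$
For $\eta_\epsilon=f_\epsilon$ the left side vanishes. By polarisation, $\frac12\mathsf M=-\mathsf L_s$ on mean-zero functions. Taking $\eta_\epsilon=\xi-\langle\xi,1\rangle$ now gives (3).

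For the equivalences, put $\mathsf T(f,g,k)=\mathbb B[\delta f\,\delta g\,\delta k]$ and $\bar f=\frac12(f(x)+f(y))$. We use the identities
$$\delta(fg)=\bar f\,\delta g+\bar g\,\delta f,\qquad \overline{fg}=\bar f\,\bar g+\tfrac14\delta f\,\delta g .$$
They give
$$\mathsf L_a(k,fg)-\mathsf L_a(kf,g)-\mathsf L_a(kg,f)=-\tfrac12\mathsf T(f,g,k).$$
So (c) says that $\mathsf T=0$ on $\mathcal C$.

**(a) ⇒ (b)** is trivial.

**(b) ⇒ (c).** Take $h=1+\epsilon f$ with $f$ of mean zero. Subtract $\mathbb B[b-a]=0$ and expand:
$$\mathsf L_a(h,\log h)=\mathbb B\Big[\frac{a+b}2\log\frac ba-(b-a)\Big]=\frac{\epsilon^3}{12}\mathsf T(f,f,f)+O(\epsilon^4).$$
Both signs of $\epsilon$ are allowed, so $\mathsf T(f,f,f)=0$. The form $\mathsf T$ is symmetric, trilinear and unaffected by adding constants. Hence it vanishes.

**(c) ⇒ (d).** Fix $k\in\mathcal C$ and let $\mathsf Q(e,f,g)=\mathbb B[\bar e\,\delta f\,\delta g\,\delta k]$. This form is symmetric in its last two arguments. It is antisymmetric in its first two, because
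$$\mathsf Q(e,f,g)+\mathsf Q(f,e,g)=\mathsf T(ef,g,k)=0 .$$
A cyclic permutation of the arguments therefore changes its sign. Three such permutations give $\mathsf Q=-\mathsf Q$, so $\mathsf Q=0$.

Now let $f$ be a finite tuple from $\mathcal C$. Since $e(x)g(y)-g(x)e(y)=\bar e\,\delta g-\bar g\,\delta e$, we get
$$\mathbb B\Big[|\delta f|^2\big(\chi(f(x),f(y))-\chi(f(y),f(x))\big)\Big]=0$$
for every polynomial $\chi$, and by continuity for every smooth $\chi$. Every smooth function with compact support off the diagonal has the form $|u-v|^2\chi(u,v)$. This proves (d).

**(d) ⇒ (e).** We claim that $\mathbb B[\Gamma(f(x),f(y))]=0$ whenever $\Gamma$ is antisymmetric and $O(|u-v|^2)$. Such a $\Gamma$ is odd in $u-v$ for fixed $u+v$, so it is $O(|u-v|^3)$. Split it with a symmetric smooth cutoff at $|u-v|\approx r$. The part away from the diagonal contributes zero, by (d). The other part contributes at most $Cr\,\mathbb B[|\delta f|^2]$ in absolute value, by positivity. Letting $r\to0$ proves the claim.

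The claim applies to each of
$$\begin{aligned}\mathsf L_a-W&=\mathbb B\big[(\tfrac{a+b}2-\Lambda)z\big],\\ \Psi^*-\Psi_0^*&=\mathbb B\big[(2p-1)\sqrt{ab}\,(\cosh z-1)\big],\\ H-H_s-\mathsf L_a&=\tfrac12\mathbb B[a\phi(z)-b\phi(-z)].\end{aligned}$$
So all three vanish. The Hamiltonian of $(\mathsf L_a,\Psi_0^*)$ is $\mathsf L_a+H_s$, which proves (e).

**(e) ⇒ (f) and (e) ⇒ (g)** follow from Theorem A.

**(f) ⇒ (a).** By (3), an affine drift equals $\mathsf L_a$. Then (1) gives (a).

**(g) ⇒ (a).** Let $k(t)$ be the Hamiltonian of the structure at $(h,t\log h)$. Evenness of $\psi^*$ and (1) give $k(1-t)=k(t)$ and $k(0)=0$. The function $j(t)=H(h,t\log h)=\mathbb B[a^{1-t}b^t-a]$ also vanishes at $0$ and $1$. Since $k\ge j$ on $\mathbb R$, their derivatives agree at both points. Hence
$$0=k'(0)+k'(1)=j'(0)+j'(1)=\mathbb B\big[(a+b)\log\tfrac ba\big]=2\mathsf L_a(h,\log h).\qquad∎$$

## 6. Proof of Theorem D

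Let $c(P_1,\dots,P_n)$ be the value of $w$ on the directed $n$-cycle with unit weights, where $(h,\xi)=P_i$ at the $i$-th vertex. By property 2, this value is unchanged when the cycle is embedded in a larger set. Two-cycles have value zero. Indeed, $1$ and $\log h$ span all functions on two points when $h$ is not constant, and the constant case follows by continuity.

Adjoin a vertex $o$ with $(h,\xi)=(1,0)$. The sum of the triangles $o\to i\to i+1\to o$ is the original cycle plus a sum of two-cycles. Thus
$$c(P_1,\dots,P_n)=\sum_ic((1,0),P_i,P_{i+1}).$$
Every circulation is a nonnegative combination of cycles. By linearity in $\xi$, there are therefore functions $\alpha,\beta$ such that
$$w(\theta;h,\xi)=\sum\theta(x,y)\big(\alpha(a,b)\xi(x)+\beta(a,b)\xi(y)\big).$$

By conservation of mass, $\alpha+\beta$ sums to zero around every cycle, so it equals $u(b)-u(a)$ for some function $u$. Subtracting $\sum\theta\,\delta(u(h)\xi)=0$ gives
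$$w(\theta;h,\xi)=\sum\theta(x,y)\,\lambda(a,b)\,z,\qquad\lambda(a,b)=\beta(a,b)-u(b).$$
The kernel $\lambda$ is unique up to an additive constant. To see this, test a kernel of the zero rule on triangles, with $\xi$ an indicator function. This gives $\lambda(a,b)=\lambda(b,b')$ for all $a,b,b'$, so that kernel is constant.

Property 3 now gives $\lambda(ra,rb)=r\lambda(a,b)+\kappa(r)$ for $r>0$, where
$$\kappa(rr')=\kappa(r)+r\kappa(r'). \tag{9}$$
Exchanging $r$ and $r'$ shows that every solution of (9) is a multiple of $r-1$. So, after adding a constant, $\lambda$ is homogeneous of degree one.

By conservation of entropy, $\lambda(a,b)\log(b/a)=U(b)-U(a)$ for some $U$ with $U(1)=0$. By homogeneity $U$ also solves (9), so $U(r)=\gamma(r-1)$. Thus $\lambda=\gamma\Lambda$ for $a\ne b$, and $w=\gamma W$ by continuity in $h$.

For the last assertion, apply (3) to both $w$ and $W$. This gives $\gamma\,\mathsf L_a=\mathsf L_a$, and $\mathsf L_a\neq0$ for a non-reversible chain. ∎

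## 7. Explicit formulas

**Jump diffusions.** Suppose that $\mathcal C=\mathbb R+C_c^\infty(\mathbb R^d)$ lies in $D(L)\cap D(L^*)$, and that on $\mathcal C$
$$Lf=\beta\cdot\nabla f+\Sigma:\nabla^2f+\int(f(y)-f(x))\,k(x,dy).$$
Assume that $\beta$ and $\Sigma$ are locally $\mu$-integrable and that $\theta(dx,dy)=\mu(dx)k(x,dy)$ is finite. Then, for two-point functions built from $\mathcal C$,
$$\mathbb B[G]=\int (L_yG)(x,x)\,\mu(dx).$$
This is immediate for polynomial $\Gamma$, and it extends by $C^2$-continuity. Therefore
$$\begin{aligned}W(h)[\xi]&=\int\big(h\,\beta\cdot\nabla\xi+h\,\Sigma:\nabla^2\xi+\nabla h\cdot\Sigma\nabla\xi\big)d\mu+\iint\Lambda z\,d\theta,\\ \Psi^*(h,\xi)&=\int h\,\nabla\xi\cdot\Sigma\nabla\xi\,d\mu+\iint2p\sqrt{ab}\,(\cosh z-1)\,d\theta .\end{aligned}$$
By Theorem C, (O) holds on $\mathcal C$ if and only if $\theta$ is symmetric. Likewise, a finite chain satisfies (O) only if it is reversible, whereas Theorems A and B apply to every finite chain.

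**The sampler of [DO, §6.2].** Here $\mu\propto e^{-V(x)-|v|^2/2}$. The process follows the flow of $\tilde L_H=v\cdot\nabla_x-\nabla\tilde V\cdot\nabla_v$ and refreshes its velocity at a constant rate. At rate $\alpha_+$, where $\alpha=v\cdot\nabla(V-\tilde V)$, it applies the reflection $R$ of $v$ in the hyperplane orthogonal to $\nabla(V-\tilde V)$.

Refreshments have a symmetric jump measure, while reflections go only from $\{\alpha>0\}$ to $\{\alpha<0\}$. So (O) fails unless $V-\tilde V$ is constant.

The map $R$ preserves both $\mu$ and Lebesgue measure, and $\alpha\circ R=-\alpha$. In terms of the Lebesgue density $\rho$ of $h\mu$, the formula above becomes
$$W(\rho)=-\tilde L_H\rho-\alpha\,\Lambda(\rho,\rho\circ R).$$
This is the drift of [DO] with the arithmetic mean of $\rho$ and $\rho\circ R$ replaced by their logarithmic mean. With this drift and the potential $\Psi^*$, the sampler is a pre-GENERIC system, including the orthogonality condition, and it satisfies (2).
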